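\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[CI-Groups for Cayley Maps]
{Classifying the Groups with the Cayley Isomorphism Property for Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05C10, 05C25, 05E18, 20B25}
\keywords{Cayley maps; CI-groups; regular subgroups; holomorph; groups
with cyclic Sylow subgroups}

\begin{abstract}
A finite group $H$ is a CIM-group if isomorphic Cayley maps on $H$ are
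always related by an automorphism of $H$. Muzychuk and Somlai gave a
list of candidates for such groups and confirmed some of them, leaving
the families $C_m \times C_8$ and $C_m \rtimes C_{2^e}$ undecided. We
decide these families, and so complete the classification of
CIM-groups. In particular, a dihedral group of squarefree order is a
CIM-group, whereas $C_{8m}$ is one only for $m=1$. We also find all
groups with cyclic Sylow subgroups whose connected Cayley maps have
the isomorphism property. Both results come from a study, one prime at
a time, of the regular subgroups of a permutation group with cyclic
point stabilisers.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $H$ be a finite group, let $S \subseteq H \setminus \{1\}$ be
closed under inversion, and let $\rho$ be a cyclic permutation of $S$.
The Cayley map $\CM(H,S,\rho)$ is the Cayley graph with edges
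$\{h,hs\}$, together with the cyclic order $hs \mapsto h\rho(s)$ on the
neighbours of each vertex $h$. It is connected when $S$ generates $H$,
and it then describes an embedding of the graph in a closed oriented
surface. An isomorphism of maps is a graph isomorphism preserving the
cyclic orders. Each $\alpha \in \Aut(H)$ is an isomorphism from
$\CM(H,S,\rho)$ to $\CM(H,\alpha(S),\alpha\rho\alpha^{-1})$, and two
maps related in this way are called Cayley isomorphic. A Cayley map on
$H$ is a \emph{CI-map} if it is Cayley isomorphic to every Cayley map
on $H$ to which it is isomorphic. We call $H$ a \emph{CIM-group} if all
its Cayley maps, connected or not, are CI-maps.

Babai \cite{Ba} formulated this property for general combinatorial
structures. P\'alfy \cite{Pa} showed that a group of order $n$ has it
for all relational structures exactly when $n=4$ or
$\gcd(n,\varphi(n))=1$. For graphs and digraphs, the cyclic groups with
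the property were found by Muzychuk \cite{Mu}, and work on other groups
is surveyed in \cite{Li}. A Cayley map can be encoded as a ternary
relation, so positive results for ternary relations, such as those of
Dobson \cite{Do}, apply to maps. They require arithmetic conditions on
the primes dividing $|H|$.

The problem of determining the CIM-groups is due to Muzychuk and Somlai
\cite{MS}. They proved the following two statements, in which $m$ is an
odd squarefree integer and $r \geq 0$.
\begin{itemize}
\item[(MS1)] Every CIM-group is isomorphic to one of $C_m \times
  C_2^r$, $C_m \times C_4$, $C_m \times C_8$, $C_m \times Q_8$, or to a
  semidirect product $C_m \rtimes C_{2^e}$ with $e \in \{1,2,3\}$.
\item[(MS2)] The groups $C_m \times C_2^r$, $C_m \times C_4$ and $C_m
  \times Q_8$ are CIM-groups.
\end{itemize}
This leaves the families $C_m \times C_8$ and $C_m \rtimes C_{2^e}$,
and we know of no later work which decides them. In this paper we do
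so.

For coprime odd integers $z$, $g$ and for $e \geq 0$, put
$$ H(z,g,e) = C_z \times (C_g \rtimes C_{2^e}), $$
where a generator of $C_{2^e}$ inverts $C_g$, and where $g=1$ if $e=0$.
We call a group \emph{admissible} if it is isomorphic to some
$H(z,g,e)$ with $z$ squarefree and $e \leq 2$. Note that $g$ need not
be squarefree. For $g>1$, the second factor is dihedral if $e=1$ and
dicyclic if $e=2$. Our first result is the full classification.

\begin{theorem} \label{main}
A finite group is a CIM-group if and only if it is isomorphic to one of
the following:
\begin{itemize}
\item[(a)] $C_m \times C_2^r$ or $C_m \times Q_8$, with $m$ odd and
  squarefree and $r \geq 0$;
\item[(b)] $H(z,g,e)$, with $zg$ odd and squarefree and $e \in
  \{1,2\}$;
\item[(c)] $C_8$.
\end{itemize}
\end{theorem}

If only connected maps are considered, then (MS1) no longer applies,
and further groups appear.

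\begin{theorem} \label{connected}
Let $H$ be a finite group whose Sylow subgroups are all cyclic. Then
every connected Cayley map on $H$ is a CI-map if and only if $H$ is
admissible or $H \cong C_8$.
\end{theorem}

Behind both theorems is a statement about permutation groups, in which
$C_8$ is no longer an exception.

\begin{theorem} \label{conj}
Let $H$ be a finite group whose Sylow subgroups are all cyclic. Then
$H$ is admissible if and only if, in every finite transitive
permutation group with cyclic point stabilisers, any two regular
subgroups isomorphic to $H$ are conjugate.
\end{theorem}

Our approach comes from the work of Alabdali and Byott \cite{AB} on
Hopf-Galois structures. They find the regular cyclic subgroups in the
holomorph of a group of squarefree order by treating each prime
separately, and by distinguishing the primes dividing the order of the
centre from those dividing the order of the commutator subgroup. We
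make the same division, into primes dividing $z$ and primes dividing
$g$. The automorphism group of a map need not lie in a holomorph, but
its vertex stabilisers are cyclic when the map is connected, and this
is enough to carry out the analysis at one prime at a time. The
counterexamples are built from regular subgroups of the holomorph.
Theorems \ref{connected} and \ref{conj} do not depend on \cite{MS}.
Theorem \ref{main} uses (MS1) and (MS2).

\section{Preliminaries on Cayley maps}

We write $\lambda \colon H \to \Perm(H)$ for the action by left
translations. The normaliser of $\lambda(H)$ in $\Perm(H)$ is the
holomorph $\Hol(H)=\lambda(H) \rtimes \Aut(H)$. The automorphism group
$\Aut(M)$ of $M=\CM(H,S,\rho)$ contains $\lambda(H)$. It also contains
each automorphism of $H$ which preserves $S$ and commutes with $\rho$.

The first lemma is standard.

\begin{lemma} \label{stab}
If $M=\CM(H,S,\rho)$ is connected, then restriction to $S$ embeds the
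stabiliser of $1$ in $\Aut(M)$ into $\langle \rho \rangle$. In
particular, this stabiliser is cyclic and acts semiregularly on $S$.
\end{lemma}
\begin{proof}
An automorphism fixing a vertex commutes with the cyclic permutation of
its neighbours, so acts on them as a power of that permutation. If it
fixes one neighbour, it therefore fixes them all. By connectedness it
is then the identity.
\end{proof}

The second is Babai's criterion \cite[Lemma 3.1]{Ba}, in the case of
maps.

\begin{lemma} \label{babai}
A Cayley map $M$ on $H$ is a CI-map if and only if every regular
subgroup of $\Aut(M)$ isomorphic to $H$ is conjugate to $\lambda(H)$ in
$\Aut(M)$.
\end{lemma}

\begin{remark}
A generator of the stabiliser in Lemma \ref{stab} is a skew morphism of
$H$ in the sense of \cite{JS}; see \cite{CJT}, and \cite{BH} for the
case of cyclic groups. We will not need any classification of skew
morphisms.
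\end{remark}

\section{Preliminaries on groups with cyclic Sylow subgroups}

\begin{notation}
We write $\Z_n$ for the integers modulo $n$ and $U(n)$ for the group of
units of $\Z_n$. The centraliser and normaliser of $A$ in $B$ are
$C_B(A)$ and $N_B(A)$.
\end{notation}

A finite group $H$ with cyclic Sylow subgroups has a presentation
\begin{equation} \label{pres}
 H = \langle \sigma, \tau \colon \sigma^g=\tau^w=1, \ \tau \sigma
 \tau^{-1} = \sigma^k \rangle
\end{equation}
with $g$ odd, $k^w \equiv 1 \pmod{g}$ and $\gcd(g,w(k-1))=1$
\cite[10.1.10]{Ro}. The commutator subgroup of $H$ is $\langle \sigma
\rangle$. Let $d$ be the order of $k$ in $U(g)$, so that $d \mid w$,
and $\tau^j$ is central exactly when $d \mid j$.

\begin{lemma} \label{two-cases}
If the group (\ref{pres}) is not admissible, then there is a prime $p
\mid w$ for which the element $c=\tau^{w/p}$ satisfies one of the
following:
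\begin{itemize}
\item[(I)] $c$ is not central, and $4 \mid w$ if $p=2$;
\item[(II)] $c$ is central, $p^2 \mid w$, and $8 \mid w$ if $p=2$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $d \leq 2$. As $k-1$ is a unit modulo $g$, we have $k
\equiv -1 \pmod{g}$, so $H \cong H(z,g,e)$ where $w=2^e z$ with $z$
odd. Since $H$ is not admissible, either $p^2 \mid w$ for some odd
prime $p$, or $8 \mid w$ and we take $p=2$. Then $d$ divides $w/p$, so
(II) holds.

If $d>2$, either $d$ has an odd prime factor $p$, or $4 \mid d$ and we
take $p=2$. If $c$ is not central then (I) holds. If $c$ is central
then $pd \mid w$, and (II) holds.
\end{proof}

Now let $H=H(z,g,e)$ be admissible. We write $R=C_z \times C_g$, and
$t$ for a generator of $C_{2^e}$. Then $R$ is cyclic, all its subgroups
are normal in $H$, and $t^2$ is central. The following facts are
immediate from this.

\begin{lemma} \label{adm}
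Let $H=H(z,g,e)$ be admissible.
\begin{itemize}
\item[(i)] $R\langle t^2 \rangle$ is a cyclic subgroup of index at most
  $2$. Every subgroup or quotient of $H$ has at most one subgroup of
  index $2$.
\item[(ii)] Let $p$ be a prime dividing $|H|$, and suppose that $p$ is
  odd or $e=2$. Then $H$ has a unique subgroup $H_0$ of order $p$, and
  $H/H_0$ is admissible.
\item[(iii)] If $p \nmid g$ then $H_0$ is central, and for odd $p$ it
  is a Sylow subgroup. If $p \mid g$ then the Sylow $p$-subgroup of $H$
  is centralised by $R\langle t^2 \rangle$ and inverted by $t$.
\end{itemize}
\end{lemma}

We also need two results on factorised finite groups. A product of two
cyclic subgroups is supersoluble \cite{Hu}. A product of two subgroups,
each having a cyclic subgroup of index at most $2$, is soluble
\cite{Mo}.

\section{Regular subgroups when the stabiliser is cyclic} \label{reg}

Throughout this section, $G$ is a transitive group of permutations of a
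finite set $X$ with $|X|>1$, and the stabiliser $C$ of a point $x_0$ is
cyclic. Thus $C$ contains no nontrivial normal subgroup of $G$. We
suppose that $H$ and $J$ are regular subgroups of $G$, both isomorphic
to the admissible group $H(z,g,e)$. Our aim is to prove that they are
conjugate. We use induction on systems of blocks, as is usual in work
on the isomorphism property (see for instance \cite{Pa,Mu}).

Since $G=HC$, Lemma \ref{adm}(i) and \cite{Mo} show that $G$ is
soluble. Let $N$ be a minimal normal subgroup of $G$, so $N$ is an
elementary abelian $p$-group for some prime $p$. Its orbits are blocks
of a common size $p^j>1$. The block $B$ containing $x_0$ has stabiliser
$NC$, and $H \cap NC$ is regular on $B$. Hence $H \cap NC$ is cyclic of
order $p^j$.

\begin{lemma} \label{orbits}
If $p$ is odd then $j=1$.
\end{lemma}
\begin{proof}
The group induced by $NC$ on $B$ has a regular normal elementary
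abelian subgroup. It therefore embeds in $\AGL_j(p)$, and so in
$\GL_{j+1}(p)$. A $p$-element $u$ of this group satisfies
$(u-1)^{j+1}=0$. If $p \geq 3$ and $j \geq 2$ then $p^{j-1} \geq j+1$,
so $u^{p^{j-1}}=1$. But $H \cap NC$ provides an element of order $p^j$.
\end{proof}

Call $N$ \emph{good} if $j=1$ and either $p$ is odd or $e=2$. For the
next two lemmas we assume that $N$ is good, and we let $W$ be the
kernel of the action of $G$ on the orbits of $N$. By Lemma
\ref{adm}(ii), $H \cap NC$ is the normal subgroup $H_0$ of order $p$ in
$H$. As it fixes one block, it fixes them all, so $H \cap W=H_0$.
Similarly $J \cap W$ is the subgroup $J_0$ of order $p$ in $J$.

\begin{lemma} \label{kernel}
The group $W$ has a normal elementary abelian Sylow $p$-subgroup $P$,
and $C_W(P)=P$. Moreover, either $|P|=p$, or $W=P$ has order $p^2$.
\end{lemma}
\begin{proof}
On each block, $W$ induces a subgroup of $\AGL_1(p)$, and $N$ induces
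the translations. Let $P$ consist of the elements of $W$ acting as a
translation on every block. Then $P$ is elementary abelian and $W/P$
embeds in a power of $U(p)$, so $P$ is a normal Sylow subgroup of $W$.
An element of $W$ centralising $N$ acts as a translation on every
block, so $C_W(P)=P$.

As $P$ is transitive on $B$, we have $|P|=p\,|P \cap C|$. The group $P
\cap C$ is cyclic, so $|P| \leq p^2$. Also $W=P(W \cap C)$. Suppose
that $|P|=p^2$ and $W \neq P$. Both $P$ and $W \cap C$ centralise $P
\cap C$, so $C_P(W)$ contains $P \cap C$. Since $C_P(W) \neq P$, it
follows that $C_P(W)=P \cap C$. This is a nontrivial normal subgroup of
$G$ contained in $C$, which is impossible.
\end{proof}

\begin{lemma} \label{step}
If $HW=JW$, then $H$ and $J$ are conjugate in $G$.
\end{lemma}
\begin{proof}
Put $G_1=HW=JW$, and note that $H_0$, $J_0 \subseteq P$.

First let $|P|=p$, so that $P=H_0=J_0$. Let $\chi \colon G_1 \to U(p)$
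describe the action by conjugation on $P$. Since $C_W(P)=P$, the
homomorphism
$$ G_1/P \to G_1/W \times U(p), \qquad xP \mapsto (xW,\chi(x)) $$
is injective. The images of $H/P$ and $J/P$ project isomorphically onto
$G_1/W$, so they are the graphs of two homomorphisms $G_1/W \to U(p)$.
By Lemma \ref{adm}(iii), these are both trivial if $p \nmid g$, and
both have image $\{\pm 1\}$ if $p \mid g$. By Lemma \ref{adm}(i) they
are equal, so $H=J$.

We may now assume that $W=P$ has order $p^2$. Let $E=P \cap C$, a group
of order $p$. It is centralised by $C$ but is not normal in $G=HC$.
Hence
\begin{equation} \label{not-normal}
   H \mbox{ does not normalise } E.
\end{equation}

Suppose that $p$ is odd. Let $H_p$ and $J_p$ be the Sylow $p$-subgroups
of $H$ and $J$. Then $V=H_pP=J_pP$ is a normal Sylow $p$-subgroup of
$G_1$, and contains $H_p$ and $J_p$ with index $p$. Hall $p'$-subgroups
of $H$ and of $J$ are complements to $V$ in $G_1$, so are conjugate in
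$G_1$. After replacing $J$ by a conjugate, we therefore have $H=H_pQ$
and $J=J_pQ$ for the same group $Q$. By Lemma \ref{adm}(i) and (iii),
there is a single homomorphism $\epsilon \colon Q \to \{\pm 1\}$ such
that each $y \in Q$ acts on both $H_p$ and $J_p$ by $x \mapsto
x^{\epsilon(y)}$.

Assume that $H_p \neq J_p$, so $V=H_pJ_p$. We claim that $V$ is
abelian. If $p \nmid g$ then $V=P$, and this is clear. If $p \mid g$,
let $a$ and $b$ generate $H_p$ and $J_p$. The subgroup $H_p \cap J_p$
is central in $V$ and has index $p^2$, so it contains $[a,b]$. Choose
$y \in Q$ with $\epsilon(y)=-1$. Then $y$ takes $[a,b]$ to
$[a^{-1},b^{-1}]=[a,b]$. But $y$ inverts $H_p$, so $[a,b]=1$, proving
the claim. It follows that each element of $Q$ centralises or inverts
the whole of $V$. Thus $H=H_pQ$ normalises $E$, contrary to
(\ref{not-normal}). Hence $H_p=J_p$ and $H=J$.

Finally, suppose that $p=2$, so $e=2$ and $H_0=\langle t^2 \rangle$.
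The group $R$ has odd order and fixes the element $t^2$ of the
four-group $P$, so it centralises $P$. Thus $R$ is a normal Hall
subgroup of $G_1=HP$, and in particular $R \subseteq J$. By
(\ref{not-normal}), $t$ does not centralise $P$. So $G_1/R \cong
\langle t \rangle P$ is a nonabelian group of order $8$ containing a
four-group, and is therefore dihedral. It has only one cyclic subgroup
of order $4$, whence $H/R=J/R$.
\end{proof}

It remains to treat the groups to which these lemmas do not apply. An
example is $S_4$, acting on the six vertices of an octahedron.

\begin{lemma} \label{no-good}
If no minimal normal subgroup of $G$ is good, then $H$ and $J$ are
conjugate in $G$.
\end{lemma}
\begin{proof}
By Lemma \ref{orbits}, every minimal normal subgroup $N$ is a
$2$-group. Its orbits have size $2^j$ with $1 \leq j \leq e \leq 2$.
Since $N$ is not good, $j=e$. The Fitting subgroup $T$ of $G$ is thus a
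$2$-group, and $C_G(T) \subseteq T$ because $G$ is soluble.

Fix $N$. By minimality, $N$ is central in $T$. The orbits of $T$ have
size dividing $2^e$, so they are the orbits of $N$, and $T=N(T \cap
C)$. Therefore $T$ is abelian. The squares in $T$ form a normal
subgroup of $G$ lying in $C$, so are trivial. Hence $T$ is elementary
abelian, of order $2^s=2^e|T \cap C|$ with $s \leq e+1 \leq 3$, and
$G/T$ embeds in $\GL_s(2)$. The cyclic group $R$ of odd order also
embeds in $\GL_s(2)$, so $|R|$ is $1$, $3$ or $7$.

If $R=1$ then $G$ is a subgroup of $S_2$ or $S_4$. A Sylow $2$-subgroup
of $G$ contains at most one cyclic subgroup of order $2^e$, so Sylow's
theorem gives the result.

If $R \neq 1$, then $R$ is a Sylow subgroup of $G$, since
$|\GL_3(2)|=168$. We have $N_G(R) \cap T=C_T(R)$, and $N_G(R)/C_T(R)$
embeds in the normaliser of $R$ in $\GL_s(2)$. So $|N_G(R)|$ is at most
$$ \begin{array}{ll}
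  1 \cdot 6 & \mbox{if } s=2 \mbox{ and } |R|=3, \\
  2 \cdot 6 & \mbox{if } s=3 \mbox{ and } |R|=3, \\
  1 \cdot 21 & \mbox{if } s=3 \mbox{ and } |R|=7.
\end{array} $$
As $e \geq s-1$, in every case $|N_G(R)| \leq 2^e|R|=|H|$. But $H$
normalises $R$, so $H=N_G(R)$. In the same way, $J$ is the normaliser
of a Sylow subgroup for the same prime. Hence $H$ and $J$ are
conjugate.
\end{proof}

\begin{proposition} \label{positive}
In a finite transitive permutation group with cyclic point stabilisers,
any two isomorphic admissible regular subgroups are conjugate.
\end{proposition}
\begin{proof}
We use induction on the degree, the case of degree $1$ being trivial.
By Lemma \ref{no-good}, we may assume that $G$ has a good minimal
normal subgroup $N$. The group $G/W$ acts faithfully and transitively
on the orbits of $N$, with cyclic point stabiliser $NC/W$. Its
subgroups $HW/W \cong H/H_0$ and $JW/W \cong J/J_0$ are regular. By
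Lemma \ref{adm}(ii) they are admissible and isomorphic, so by induction
they are conjugate. Replacing $J$ by a conjugate, we obtain $HW=JW$,
and Lemma \ref{step} applies.
\end{proof}

\begin{remark}
The two alternatives in Lemma \ref{kernel} reflect the two kinds of
automorphism in \cite[\S4]{AB}. In the holomorph of the dihedral group
of order $2p$, the stabiliser of $1$ is generated by an automorphism of
order $p$, which enlarges $P$, and by automorphisms acting on the
rotations as scalars, which enlarge $W/P$. The two kinds do not
commute, so a cyclic stabiliser cannot contain both. The hypothesis on
the stabiliser is needed: for any nonabelian $H$, the left and the
right translations form distinct normal regular subgroups of $\Hol(H)$.
\end{remark}

\section{Cayley maps from the holomorph} \label{hol}

In this section, $H$ is a group (\ref{pres}) which is not admissible,
and $p$ and $c$ are as in Lemma \ref{two-cases}. Let $\nu \colon H \to
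\Z_w$ be the homomorphism with $\nu(\sigma^i\tau^j)=j$. In case (I) we
may assume that
\begin{equation} \label{nu-c}
  \nu(c) \not\equiv -1 \pmod{p}.
\end{equation}
This is automatic if $p=2$, and for odd $p$ we replace $c$ by $c^{-1}$
if necessary. We define functions $\phi$, $f \colon H \to H$ by
$$ \begin{array}{lll}
 \phi(x)=c^{-1}xc, \quad & f(x)=xc^{\nu(x)} & \mbox{in case (I)},
    \\[1mm]
 \phi(x)=xc^{\nu(x)}, & f(x)=xc^{\nu(x)(\nu(x)-1)/2} \quad &
    \mbox{in case (II)}.
\end{array} $$
In case (II), the exponent in $f$ depends modulo $p$ only on $\nu(x)
\bmod p$ if $p$ is odd, and on $\nu(x) \bmod 4$ if $p=2$. So $f$ is
well defined.

Both constructions are of a familiar kind. The first is an instance of
the fixed-point free pairs of homomorphisms in \cite{BC}. For cyclic
$H$, the second is a generalised multiplier as in \cite{HJP}. It takes
$\tau^j$ to the power of $\tau$ with exponent $1+u+\cdots+u^{j-1}$,
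where $u=1+w/p$, and this is the geometric sum used throughout
\cite{AB}.

\begin{lemma} \label{second}
The function $\phi$ is an automorphism of order $p$, and $f$ is a
permutation of $H$ fixing $1$. The group $J=f\lambda(H)f^{-1}$ is a
regular subgroup of $\lambda(H) \rtimes \langle \phi \rangle$, and $J
\neq \lambda(H)$. In particular, $f \notin \Aut(H)$.
\end{lemma}
\begin{proof}
In case (I), the statement about $\phi$ is clear. We have $\nu(f(x))
\equiv (1+\nu(c))\nu(x) \pmod{p}$. By (\ref{nu-c}), $f(x)$ determines
$\nu(x) \bmod p$, and hence determines $x$. So $f$ is a permutation.

In case (II), $\nu(c)=w/p$ is divisible by $p$, and by $4$ if $p=2$.
Thus $\phi$ is a homomorphism fixing $c$, and
$\phi^i(x)=xc^{i\nu(x)}$, so $\phi$ is an automorphism of order $p$. On
each coset of $\langle c \rangle$, the function $f$ is multiplication
by a fixed power of $c$. So $f$ permutes each such coset.

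In both cases we have
\begin{equation} \label{cocycle}
   f(xy)=f(x)\,\phi^{\nu(x)}(f(y)).
\end{equation}
Indeed, in case (I) both sides equal $xf(y)c^{\nu(x)}$, and in case
(II) both sides equal $f(x)f(y)c^{\nu(x)\nu(y)}$. Equation
(\ref{cocycle}) says that
$f\lambda(x)f^{-1}=\lambda(f(x))\phi^{\nu(x)}$. Taking $x=\tau$ shows
that $J \neq \lambda(H)$.
\end{proof}

We now need a map whose automorphism group contains $\phi$, but is too
small to conjugate $J$ to $\lambda(H)$. Let
$$ S=\{ x \in H : \phi(x) \neq x \}. $$
As the complement of a proper subgroup, $S$ is closed under inversion
and generates $H$. It consists of $\ell=|S|/p$ orbits of $\langle \phi
\rangle$. Arrange these orbits in any cyclic order, choose
representatives $s_1, \ldots, s_\ell$ in that order, and put
$$ \rho=\bigl(s_1, \ldots, s_\ell, \phi(s_1), \ldots, \phi(s_\ell),
   \ldots, \phi^{p-1}(s_1), \ldots, \phi^{p-1}(s_\ell)\bigr). $$
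Then $\rho^\ell$ is the restriction of $\phi$ to $S$. The connected map
$M=\CM(H,S,\rho)$ therefore admits $\phi$, and so $J \subseteq
\Aut(M)$.

\begin{lemma} \label{test}
If $M$ is a CI-map, then there is some $\alpha \in \Aut(H)$ such that
$f\alpha$ acts on $S$ as $\rho^i$ with $\ell \nmid i$. Thus $f\alpha$
induces a nontrivial rotation of the cyclically ordered set of orbits.
\end{lemma}
\begin{proof}
By Lemma \ref{babai}, $J=\psi\lambda(H)\psi^{-1}$ for some $\psi \in
\Aut(M)$. Composing $\psi$ with a translation, we may assume that
$\psi(1)=1$. Then $\alpha=f^{-1}\psi$ normalises $\lambda(H)$ and fixes
$1$, so $\alpha \in \Aut(H)$. By Lemma \ref{stab}, $\psi$ acts on $S$
as some $\rho^i$. If $\ell \mid i$, the same lemma shows that $\psi$ is
a power of $\phi$. Then $f \in \Aut(H)$, contrary to Lemma
\ref{second}.
\end{proof}

\begin{proposition} \label{negative}
If $H \not\cong C_8$, then some connected Cayley map on $H$ is not a
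CI-map.
\end{proposition}
\begin{proof}
In case (I), let $Y=\langle \sigma \rangle$. This subgroup is
characteristic and is fixed pointwise by $f$. Some element of $S$ lies
in $Y$, since $c$ commutes with $\tau$ but is not central. Some element
of $S$ lies outside $Y$, since $S$ generates $H$. Order the orbits so
that those contained in $Y$ are consecutive. They form a proper
nonempty arc, which no nontrivial rotation preserves. As every
$f\alpha$ preserves $Y$, Lemma \ref{test} shows that $M$ is not a
CI-map.

In case (II), we have $S=\{x : p \nmid \nu(x)\}$, the orbits are the
cosets of $\langle c \rangle$ in $S$, and
$$ \ell=(p-1)|H|/p^2. $$
Inversion permutes these cosets. It fixes none of them, since $x\langle
c \rangle=x^{-1}\langle c \rangle$ implies that $w/p$ divides
$2\nu(x)$, and hence that $p \mid \nu(x)$. In particular, $\ell$ is
even. The group $\langle c \rangle$ is the only subgroup of order $p$
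in $H$, so it is characteristic. Thus $f\alpha$ permutes the cosets in
the same way as $\alpha$, and this permutation commutes with inversion.

Suppose that $\ell \geq 6$. Place mutually inverse cosets in positions
$1$ and $2$, and also in positions $i$ and $i+(\ell-2)/2$ for $3 \leq i
\leq (\ell+2)/2$. Only the first pair is adjacent in the cyclic order.
A rotation commuting with inversion must preserve this pair, and so is
trivial. Again $M$ is not a CI-map, by Lemma \ref{test}.

If $\ell<6$, then $H$ is cyclic of order $n \in \{8,9,16,18,25\}$. We
identify $H$ with $\Z_n$. For $n=9$, $18$, $25$, the group $U(n)$ is
cyclic, and we use the map $\CM(\Z_n,U(n),\rho_0)$ in which $\rho_0$ is
multiplication by a generator of $U(n)$. Its automorphism group
contains $\Hol(\Z_n)$, and equals $\Hol(\Z_n)$ by Lemma \ref{stab}. In
this group $\lambda(H)$ is normal, so is not conjugate to $J$. Thus the
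map is not a CI-map.

Finally, let $n=16$. Then $S$ consists of the odd residues, and on $S$
we have $\phi(x)=x+8$. Also $f(x)=x$ for $x \equiv 1 \pmod{4}$, and
$f(x)=x+8$ for $x \equiv 3 \pmod{4}$. The orbits are the odd classes
modulo $8$, which we order as $(1,7,3,5)$. Suppose that $M$ is a
CI-map, and let the automorphism $\alpha$ of Lemma \ref{test} be
multiplication by $u$. As $u^2 \equiv 1 \pmod{8}$, the rotation is a
half-turn. Hence $u \equiv 3 \pmod{8}$, and $(f\alpha)^2$ acts on $S$
as $\rho^4=\phi$. However,
$$ (f\alpha)^2(1)=f(u(u+8))=f(1)=1 \neq \phi(1). $$
This contradiction completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{connected} and \ref{conj}}

We first deal with $C_8$. We claim no novelty for this small case, and
include the argument for completeness.

\begin{lemma} \label{eight}
Every connected Cayley map on $\Z_8$ is a CI-map.
\end{lemma}
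\begin{proof}
Let $M=\CM(\Z_8,S,\rho)$ be connected, let $G=\Aut(M)$, and let $C$ be
the stabiliser of $0$. As $G$ is a product of two cyclic groups, it is
supersoluble, so has a normal Hall subgroup of odd order and $2$-power
index. This subgroup lies in $C$, so is trivial. Since $|C|$ divides
$|S| \leq 7$, we have $|C| \in \{1,2,4\}$.

If $|C| \leq 2$, then $G \subseteq \Hol(\Z_8)$ and $C$ is generated by
multiplication by some $u \in U(8)$. For $u \neq 5$, the translations
form the only cyclic subgroup of order $8$ in $G$, and Lemma
\ref{babai} applies. For $u=5$, the group $C$ fixes the even residues,
so Lemma \ref{stab} forces $S=\{1,3,5,7\}$. If $|C|=4$, then $|S|=4$
and $C$ is transitive on $S$. The $2$-group $G$ preserves a partition
into two blocks, which must be the even and the odd residues. As $S$
contains an odd residue, again $S=\{1,3,5,7\}$.

In the remaining cases, then, the underlying graph is $K_{4,4}$, and
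any Cayley map on $\Z_8$ isomorphic to $M$ has the same set $S$. Under
$U(8)$, the six cyclic permutations of $S$ fall into three classes,
represented by
$$ (1,3,5,7), \qquad (1,3,7,5), \qquad (1,5,3,7). $$
The faces are the cycles of $(h,s) \mapsto (h+s,\rho(-s))$. For these
three maps, the sets of face lengths are $\{8\}$, $\{4\}$ and $\{4,8\}$
respectively. So no two of them are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
One implication is Proposition \ref{positive}. If $H$ is not
admissible, consider the group $\lambda(H) \rtimes \langle \phi
\rangle$ of Lemma \ref{second}. It has cyclic point stabilisers, and
its regular subgroup $J \cong H$ is not conjugate to the normal
subgroup $\lambda(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
If $H$ is admissible, its connected Cayley maps are CI-maps by Lemmas
\ref{stab} and \ref{babai} and Proposition \ref{positive}. The group
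$C_8$ is covered by Lemma \ref{eight}, and all other groups by
Proposition \ref{negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be a CIM-group which is not as in (a). By (MS1), $H$ has cyclic
Sylow subgroups, and $|H|$ is even with squarefree odd part. By Theorem
\ref{connected}, $H$ is admissible or $H \cong C_8$. So $H$ is as in
(b) or (c).

Conversely, the groups in (a) are CIM-groups by (MS2). Let $H$ be as in
(b) or (c), and let $M=\CM(H,S,\rho)$ and $M'=\CM(H,S',\rho')$ be
isomorphic. The components containing $1$ are isomorphic connected
Cayley maps on the subgroups $K=\langle S \rangle$ and $K'=\langle S'
\rangle$. In particular, $|K|=|K'|$.

If $H=C_8$, then $K=K'$. By Theorem \ref{connected}, the two components
are related by an automorphism of $K$, and this extends to $H$.

Now let $H=H(z,g,e)$ be as in (b). Applying inner automorphisms to $M$
and $M'$, we may assume that Sylow $2$-subgroups of $K$ and of $K'$ lie
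in $\langle t \rangle$. As $R$ and $\langle t \rangle$ are cyclic, we
then have $K=K'=R_0\langle t^i \rangle$ for some subgroup $R_0$ of $R$
and some $i$. We take $i=1$ if $t \in K$. In that case $K$ is clearly
admissible. If $t \notin K$, then $K$ is cyclic of squarefree order,
because $zg$ is squarefree, so again $K$ is admissible. By Theorem
\ref{connected}, some $\alpha \in \Aut(K)$ satisfies $\alpha(S)=S'$ and
$\alpha\rho\alpha^{-1}=\rho'$.

It remains to extend $\alpha$ to $H$. On $R_0$ we have $\alpha(x)=x^s$,
where $s$ may be chosen coprime to $zg$. Also $\alpha(t^i)=yt^{ij}$
with $y \in R_0$ and $j$ odd. This is a $2$-element, so $y \in C_g$,
and $y=1$ if $t \notin K$. The element $yt^j$ has order $2^e$, inverts
$C_g$ and centralises $C_z$. Hence
$$ x \mapsto x^s \quad (x \in R), \qquad t \mapsto yt^j $$
defines an automorphism of $H$, and it extends $\alpha$. Thus $M$ and
$M'$ are Cayley isomorphic.
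\end{proof}

\section{Examples}

We finish by spelling out the theorems for some familiar families, and
by comparing the connected and the general problems.

\subsection{Cyclic Groups}
By Theorem \ref{main}, $C_n$ is a CIM-group exactly when $n=8$ or $n
\in \{m,2m,4m\}$ with $m$ odd and squarefree. By Theorem
\ref{connected}, the answer is the same for connected maps.

The smallest group $C_m \times C_8$ which fails is $\Z_{24}$. Here is
an explicit pair of maps. Take $S=\{1,3,9,11,13,15,21,23\}$ and
$$ \rho=(1,23,3,21,13,11,15,9), \qquad \rho'=(1,11,15,21,13,23,3,9). $$
Let $f$ add $12$ to the residues congruent to $2$ or $3$ modulo $4$,
and fix the others. Then $\rho'=f\rho f^{-1}$, both $\rho$ and $\rho'$
commute with $s \mapsto s+12$, and $f(h+s)=f(h)+f(s)+12h$ for $s \in
S$. So $f$ is an isomorphism from $\CM(\Z_{24},S,\rho)$ to
$\CM(\Z_{24},S,\rho')$. The units preserving $S$ are $1$, $11$, $13$
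and $23$. They conjugate $\rho$ to permutations taking $1$ to $23$ or
to $21$, whereas $\rho'(1)=11$. Hence the two maps are not Cayley
isomorphic.

\subsection{Dihedral and Dicyclic Groups}
Let $g>1$ be odd, and let $H$ be dihedral of order $2g$ or dicyclic of
order $4g$. Then every connected Cayley map on $H$ is a CI-map, but $H$
is a CIM-group only when $g$ is squarefree. Thus the dihedral group of
order $18$ has Cayley maps which are not CI-maps, and all of them are
disconnected. Since it contains $C_9$, this group also shows that the
property for connected maps does not pass to subgroups.

\subsection{Groups of Squarefree Order}
Let $H$ have squarefree order $n$. As in \cite{AB}, write $n=dgz$,
where $g$ is the order of the commutator subgroup and $z$ is the order
of the centre. Then $H$ is a CIM-group if and only if $d \leq 2$, and
the same condition governs connected maps. If $n$ is odd, only the
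cyclic group qualifies. If $n$ is even, there is one CIM-group of order
$n$ for each divisor $g$ of $n/2$. For instance, four of the six groups
of order $42$ are CIM-groups.

\subsection{Small Orders}
Table \ref{small} gives the results for the groups with cyclic Sylow
subgroups of orders $18$, $20$, $21$ and $24$. The parameters are those
of (\ref{pres}), and the fifth column shows which case of Lemma
\ref{two-cases} applies.

\begin{table}[ht]
\centerline{
\begin{tabular}{|c|ccc|c|c|c|} \hline
 Group & $g$ & $w$ & $d$ & Case & Connected maps CI & CIM-group
   \\ \hline
 $C_{18}$ & $1$ & $18$ & $1$ & (II) & no & no \\
 $C_9 \rtimes C_2$ & $9$ & $2$ & $2$ & & yes & no \\ \hline
 $C_{20}$ & $1$ & $20$ & $1$ & & yes & yes \\
 $C_5 \rtimes C_4$ & $5$ & $4$ & $2$ & & yes & yes \\
 $C_5 \rtimes C_4$ & $5$ & $4$ & $4$ & (I) & no & no \\ \hline
 $C_{21}$ & $1$ & $21$ & $1$ & & yes & yes \\
 $C_7 \rtimes C_3$ & $7$ & $3$ & $3$ & (I) & no & no \\ \hline
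 $C_{24}$ & $1$ & $24$ & $1$ & (II) & no & no \\
 $C_3 \rtimes C_8$ & $3$ & $8$ & $2$ & (II) & no & no \\ \hline
\end{tabular}
}
\vskip5mm
\caption{The isomorphism property for some groups of small order.}
\label{small}
\end{table}

\end{document}
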